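\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mp}{\overline{M^+}}
\newcommand{\lDL}{\lambda_{\mathrm{DL}}}

\title[A short proof of $K$-duality]{A short proof of $K$-duality for
pseudomanifolds with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debord and Lescure proved that a pseudomanifold $X$ with a conical singularity
is $K$-dual to its noncommutative tangent space. We derive their theorem, for
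their Dirac and dual Dirac elements, from Bott periodicity and one
Mayer--Vietoris induction. The proof uses no pseudodifferential operators and no
rotation homotopy, and it does not assume the duality for smooth manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

On a closed manifold $V$, the principal symbol identifies the $K$-homology of
$V$ with the $K$-theory of $T^*V$. Behind this identification is a $K$-duality
between $C(V)$ and $C_0(T^*V)$, due to Kasparov \cite{Ka2} and to Connes and
Skandalis \cite{CS}. A $K$-duality between $C^*$-algebras $A$ and $B$ consists
of a Dirac element $D\in KK(A\ot B,\CC)$ and a dual Dirac element
$\lambda\in KK(\CC,B\ot A)$ with
\[
\lambda\ot_B D=1_A,\qquad \lambda\ot_A D=1_B .
\]

Let now $X$ be a compact pseudomanifold with a conical point. In \cite{DL1},
Debord and Lescure replace the tangent bundle by a Lie groupoid $G$, and take
$A=C(X)$ and $B=C^*(G)$. The algebra $B$ is a $C(X)$-algebra with an index class
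$\partial\in KK(B,\CC)$, and $D$ is the multiplication $A\ot B\to B$ followed by
$\partial$. They construct an element $\lambda$ and obtain the following result.

\begin{mainthm}[\cite{DL1}]
The elements $D$ and $\lambda$ form a $K$-duality between $C(X)$ and $C^*(G)$.
\end{mainthm}

The original proof builds $\lambda$ from a family of pseudodifferential
operators on an adiabatic groupoid, extends it over the cone, and adds a
correction term. The identity $\lambda\ot_AD=1_B$ is then obtained by rotating
the flip of $G\times G$ to the identity away from the cone, and by a separate
study of the remaining error. A second proof \cite{DL2} applies to all
stratified pseudomanifolds; see also \cite{DLR}. It compares long exact
sequences and unfolds the singularities until a smooth manifold is reached,
where the theorem of \cite{Ka2,CS} applies. The shortcut indicated at the end of
\cite{DL1} likewise rests on the smooth theory, through the duality for
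manifolds with boundary.

The proof given here starts from a local fact: $\partial$ is a $KK$-equivalence
over a small convex set, and also over a cone. Choose a finite cover $(U_i)$ of
$X$ by such sets and put $W=\bigcup_iU_i\times U_i$. A Mayer--Vietoris induction
shows that for every separable nuclear $C(X)$-algebra $P$, the class
$\partial\ot1_P$ restricts to a $KK$-equivalence
\[
\theta_P:(B\ot P)_W\longrightarrow P,
\]
where $(B\ot P)_W$ is the ideal of $B\ot P$ lying over $W$. We use this
statement twice.
\begin{enumerate}
\item[(i)] For $P=A$, it produces $\lambda$ as the preimage of $1\in K^0(X)$.
The identity $\lambda\ot_BD=1_A$ holds because the two projections $W\to X$ are
homotopic.
\item[(ii)] For $P=B$, it shows that $\lambda\ot_AD$ is conjugate to the flip of
$(B\ot B)_W$, and so is invertible. By (i) this element is an idempotent. It is
therefore equal to $1_B$.
\end{enumerate}
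Thus the flip never has to be deformed, and the singular point is treated like
any other point. Apart from standard properties of $KK$-theory and of groupoid
$C^*$-algebras, the only analytic input is Bott periodicity, in the form of the
Connes--Thom isomorphism. From \cite{DL1} we take only the definitions of the
objects which occur in the theorem.

Several ingredients are borrowed, and are reproved below. The computation over
the cone and the homotopy argument in (i) are those of \cite{DL1}. The
uniqueness of dual Dirac elements is in \cite[\S1.2]{DL2}. The use of a flip
goes back to Atiyah \cite{At} and Kasparov \cite{Ka2}, and Kasparov's scheme is
axiomatized by Emerson and Meyer \cite{EM}. Induction over a good cover is the
classical method of de Rham theory \cite[\S5]{BT}; a general sheaf-theoretic
framework for $C(X)$-algebras, which we do not need, is developed by Bunke
\cite{Bu}. What we have not found in earlier work is the equivalence $\theta_P$
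and its use in (i) and (ii).

Section 1 collects the general tools and Section 2 describes the geometry.
Section 3 shows that $\partial$ is locally invertible. Section 4 establishes the
equivalence $\theta_P$ and defines $\lambda$. Section 5 proves the two
identities and identifies $\lambda$ with the element of \cite{DL1}.

\section{Preliminaries}

All $C^*$-algebras are separable and nuclear, multiplier algebras excepted.

\subsection{Groupoid algebras and $C(X)$-algebras}\label{algebras}

We write $C^*(H)$ for the full $C^*$-algebra of a Lie groupoid $H$, defined with
half-densities \cite{Co,Re}. If $O$ is an open set of units, extension by zero
gives a homomorphism $C^*(H|_O)\to C^*(H)$. If $O$ is also saturated, with
complement $F$, the sequence
\[
0\to C^*(H|_O)\to C^*(H)\to C^*(H|_F)\to0
\]
is exact \cite{HS}.

Let $X$ be a compact metrizable space. A $C(X)$-algebra is a $C^*$-algebra $P$
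with a unital homomorphism from $C(X)$ to the centre of its multiplier algebra.
An open set $U\subset X$ determines the ideal $P_U=\overline{C_0(U)P}$, and
\[
P_{U\cup V}=P_U+P_V,\qquad P_{U\cap V}=P_U\cap P_V .
\]
If $Q$ is another $C(X)$-algebra, then $Q\ot P$ is a $C(X\times X)$-algebra, and
$(Q\ot P)_{U\times V}=Q_U\ot P_V$.

Bounded continuous functions on $U$ act on $P_U$ as central multipliers. Hence a
continuous map $g$ from $U$ to a compact metrizable space $Y$ gives a
homomorphism
\begin{equation}\label{mult}
C(Y)\ot P_U\to P_U,\qquad f\ot v\mapsto(f\circ g)\,v .
\end{equation}
Homotopic maps give homotopic homomorphisms. Indeed, it is enough to check
continuity in the parameter for $v\in C_c(U)P$, and there it follows from
uniform continuity on compact sets.

\subsection{$KK$-tools}

We regard $KK$ as a symmetric monoidal category \cite{Ka1,Bl}. The Kasparov
product of $x\in KK(E,F)$ and $y\in KK(F,F')$ is written $y\circ x$, and $\ot$
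without a subscript is the exterior product. A homomorphism and its class have
the same name. We use the following facts.

\smallskip\noindent{\bf(K1)} A class is invertible if and only if it induces
bijections on $KK_*(T,\cdot)$ for every $T$. So the six-term exact sequence
shows that, in an extension, the quotient map is invertible when the ideal is
$KK$-equivalent to $0$. Likewise the inclusion of the ideal is invertible when
the quotient is $KK$-equivalent to $0$.

\smallskip\noindent{\bf(K2)} Two ideals $I,J$ of a $C^*$-algebra have a natural
Mayer--Vietoris exact sequence
\[
\cdots\to KK_*(T,I\cap J)\to KK_*(T,I)\oplus KK_*(T,J)\to KK_*(T,I+J)\to\cdots
\]
It is spliced from the six-term sequences of $I\cap J\subset I$ and
$J\subset I+J$. Exterior product with an even class commutes with boundary maps.
So for $x\in KK(B,\CC)$, composition with $x\ot1$ is a morphism from the
sequence of $(B\ot I,B\ot J)$ to the sequence of $(I,J)$.

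\smallskip\noindent{\bf(K3)} For any action of $\RR$ on $E$, the algebras
$E\rtimes\RR$ and $C_0(\RR)\ot E$ are $KK$-equivalent \cite{FS}. By iteration,
if $E$ is $KK$-equivalent to $0$, so is any crossed product $E\rtimes\RR^m$.

\smallskip
For $D\in KK(A\ot B,\CC)$ and $\lambda\in KK(\CC,B\ot A)$, the two products in
the definition of $K$-duality are
\[
\lambda\ot_BD=(D\ot1_A)\circ(1_A\ot\lambda),\qquad
\lambda\ot_AD=(1_B\ot D)\circ(\lambda\ot1_B).
\]
The next lemma is standard and holds in any monoidal category.

\begin{lem}\label{formal}
Suppose that $\lambda\ot_BD=1_A$ and that $p=\lambda\ot_AD$ is invertible. Then
$p=1_B$, and $\lambda$ is the only solution of the equation
$\lambda'\ot_BD=1_A$.
\end{lem}

\begin{proof}
Let $\lambda'$ be any solution. Computing
$(1_B\ot D\ot1_A)\circ(\lambda\ot\lambda')$ in two ways gives
\begin{equation}\label{zigzag}
(p\ot1_A)\circ\lambda'=\big(1_B\ot(\lambda'\ot_BD)\big)\circ\lambda=\lambda .
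\end{equation}
Take $\lambda'=\lambda$ and apply $\cdot\ot_AD$. We get $p\circ p=p$, so
$p=1_B$. Now (\ref{zigzag}) reads $\lambda'=\lambda$.
\end{proof}

\section{The geometry}

We follow the setting of \cite{DL1}. Let $X_1$ be a compact manifold of
dimension $m$ with boundary $L$. The pseudomanifold $X$ is the union of $X_1$
and the cone $L\times[0,1]/L\times\{0\}$, whose vertex is called $c$. Put
\[
M=X_1\cup L\times\,]-1,1],\qquad M^+=X_1\cup L\times\,]0,1],\qquad
M^-=L\times\,]-1,0[\,.
\]
We identify $M^+$ with $X\setminus\{c\}$, and extend this identification to a
continuous map $\pi:M\to X$ by sending $L\times\,]-1,0]$ to $c$. Points of the
cylinder or of the cone are written $y=(y_L,k_y)$, with $k_c=0$, and $k$ is
extended continuously to $X_1$ with values $\ge1$.

The manifold $M$ carries a Riemannian metric, with distance $d$, which is a
product on the cylinder. Its injectivity radius exceeds $1$ once the cylinder is
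prolonged to infinity.

\subsection{The tangent space and the tangent groupoid}

These are the groupoids
\begin{align*}
G&=(M^-\times M^-)\cup T\Mp\rightrightarrows M,\\
\cG&=(G\times\{0\})\cup(M\times M\times\,]0,1])\rightrightarrows M\times[0,1].
\end{align*}
To describe the smooth structure, fix a smooth function $\tau\ge0$ of $k$ which
vanishes exactly on $\Mp$. Near $T\Mp\times\{0\}$, the groupoid $\cG$ is
parametrized by an open subset of $TM\times[0,1]$ through
\[
(z,V,t)\mapsto
\begin{cases}
\big(z,\exp_z(-(\tau(z)+t)V),t\big)&\text{if }\tau(z)+t>0,\\
(z,V,0)&\text{otherwise.}
\end{cases}
\]
Elsewhere it is an open subset of $M\times M\times[0,1]$.

For $O\subset M$ open, put $\cG_O=\cG|_{O\times[0,1]}$. Two cases can be read
off from the definition. The groupoid $\cG_{M^-}$ is the product
$M^-\times M^-\times[0,1]$. For $O\subset M^+$, the groupoid $\cG_O$ is Connes'
tangent groupoid of the manifold $O$ \cite[II.5]{Co}.

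From now on $A=C(X)$ and $B=C^*(G)$. The algebra $B$ is an extension of
$C_0(T^*\Mp)$ by $\cK(L^2(M^-))$, and $C^*(\cG)$ is an extension of $B$ by
$C_0(]0,1])\ot\cK(L^2(M))$. In particular both are nuclear. Since $\pi$ is
constant on the orbits of $G$, the algebra $B$ is a $C(X)$-algebra, and
$B_U=C^*(G|_{\pi^{-1}(U)})$. We denote the multiplication by $\Psi:A\ot B\to B$.

\subsection{A neighbourhood of the diagonal}

\begin{defn}
An open subset of $X\times X$ is \emph{thin} if the two projections from it to
$X$ are homotopic.
\end{defn}

Let $q:X\to X$ be the identity on $X_1$, and let
$q(y)=(y_L,\max(3k_y-2,0))$ on the cone. This map is homotopic to the identity
and sends $\{k\le2/3\}$ to $c$. Put $\Omega=\Omega'\cup\Omega''$, where
\begin{align*}
\Omega'&=\{(x,y)\in M^+\times M^+ : d(x,y)<1/4\},\\
\Omega''&=\{(x,y)\in X\times X : k_x<1/4,\ k_y<1\}.
\end{align*}
This is an open neighbourhood of the diagonal of $X\times X$.

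\begin{lem}\label{thin}
The sets $\Omega$ and $\Omega_q=\{(x,y):(x,q(y))\in\Omega\}$ are thin.
\end{lem}

\begin{proof}
For $(x,y)\in\Omega'$, let $\gamma_{x,y}:[0,1]\to M$ be the minimizing geodesic
from $x$ to $y$. Set
\[
H_t(x,y)=q\big(\pi(\gamma_{x,y}(t))\big)\ \text{ on }\Omega',\qquad
H_t(x,y)=q(y_L,tk_y)\ \text{ on }\Omega''.
\]
On $\Omega'\cap\Omega''$ the geodesic stays in $\{k<1/2\}$, so both formulas
give $c$. Thus $H$ is a homotopy on $\Omega$ from $(x,y)\mapsto q(x)$ to
$(x,y)\mapsto q(y)$. Both assertions follow, since $q$ is homotopic to the
identity.
\end{proof}

\section{The Dirac element}

Let $e_0:C^*(\cG)\to B$ and $e_1:C^*(\cG)\to\cK(L^2(M))$ be the evaluations at
$0$ and $1$. The kernel of $e_0$ is contractible, so $e_0$ is invertible by
(K1). Let $b\in KK(\cK(L^2(M)),\CC)$ be the Morita equivalence.

\begin{defn}[\cite{DL1}]
Put $\partial=b\circ e_1\circ e_0^{-1}\in KK(B,\CC)$. The \emph{Dirac element}
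is $D=\partial\circ\Psi\in KK(A\ot B,\CC)$.
\end{defn}

\begin{lem}\label{local}
Let $O$ be either $M^-$ or an open subset of $M^+$ diffeomorphic to $\RR^m$.
Then the restriction of $\partial$ to $C^*(G|_O)$ is invertible.
\end{lem}

\begin{proof}
The map $C^*(\cG_O)\to C^*(\cG)$ commutes with the evaluations. So the
restriction of $\partial$ is $b^O\circ e_1^O\circ(e_0^O)^{-1}$, where the three
factors are defined as above with $\cG_O$ in place of $\cG$. By (K1), it
suffices to see that $\ker e_1^O$ is $KK$-equivalent to $0$.

For $O=M^-$ this kernel is $C_0([0,1[)\ot\cK(L^2(M^-))$, which is contractible.
For $O\simeq\RR^m$, the tangent groupoid $\cG_O$ is the groupoid of the action
$v\cdot(x,t)=(x+tv,t)$ of $\RR^m$ on $\RR^m\times[0,1]$. The kernel is then
$C_0(\RR^m\times[0,1[)\rtimes\RR^m$, and (K3) applies.
\end{proof}

\begin{defn}
An open set $U\subset X$ is \emph{good} if the restriction
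$\partial_U\in KK(B_U,\CC)$ of $\partial$ is invertible. A finite family
$\cU=(U_i)$ of open sets is \emph{good} if every intersection of one or more of
its members is good or empty. We write
\[
|\cU|=\bigcup_iU_i,\qquad W(\cU)=\bigcup_iU_i\times U_i .
\]
\end{defn}

\begin{prop}\label{cover}
Every neighbourhood of the diagonal of $X\times X$ contains $W(\cU)$ for some
good family $\cU$ covering $X$.
\end{prop}

\begin{proof}
A cone $U=\{k<a\}$ with $0<a<1$ is good. Indeed, the quotient of $B_U$ by the
ideal $C^*(G|_{M^-})$ is $C_0(T^*M|_L)\ot C_0([0,a[)$, which is contractible.
The inclusion of this ideal is therefore invertible, and Lemma \ref{local}
applies.

An open set $U\subset M^+$ diffeomorphic to a bounded open subset of $\RR^m$,
star-shaped about $0$, is also good. To see this, identify $U$ with that subset
and choose an open ball $O\subset U$ centred at $0$. The dilations $x\mapsto sx$,
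$0<s\le1$, are open embeddings of $U$ into $U$ and of $O$ into $O$, and they
send $U$ into $O$ for small $s$. So $C_0(O)\to C_0(U)$ is a homotopy
equivalence. The same holds for the inclusion $B_O\to B_U$, which is its tensor
product with $C_0(\RR^m)$. Again Lemma \ref{local} applies.

Now take $U_0=\{k<a\}$ with $a\le1/4$. Cover the compact set $X\setminus U_0$ by
geodesic balls $U_1,\dots,U_n$ centred in it, of radius $r<a/2$. They lie in
$M^+$. For small $r$ they are convex, in the sense that the minimizing geodesic
between two points of a ball stays in that ball. A ball which meets $U_0$ lies
in the cylinder, where $k$ is affine along geodesics, so its intersection with
$U_0$ is convex too.

Hence every nonempty intersection of the $U_i$ is either $U_0$ or a convex open
subset of a ball. In the second case it is bounded and star-shaped in normal
coordinates at any of its points. So the family is good. Finally, $W(\cU)$ lies
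in the given neighbourhood if $a$, and then $r$, are small enough.
\end{proof}

\section{The dual Dirac element}

The following proposition is the main step. Let $P$ be a $C(X)$-algebra and
$\cU$ a finite family of open sets. The ideal
$(B\ot P)_{W(\cU)}=\sum_iB_{U_i}\ot P_{U_i}$ is contained in $B\ot P_{|\cU|}$.
Composing this inclusion with $\partial\ot1$, we obtain
\[
\theta_P(\cU)\in KK\big((B\ot P)_{W(\cU)},\,P_{|\cU|}\big).
\]

\begin{prop}\label{key}
If $\cU$ is good, then $\theta_P(\cU)$ is invertible.
\end{prop}

\begin{proof}
We argue by induction on the number $n$ of members. If $\cU$ consists of one set
$U$, then $\theta_P(\cU)=\partial_U\ot1_{P_U}$. Either $\partial_U$ is
invertible, or $U$ is empty and both algebras are zero.

For $\cU=(U_1,\dots,U_n)$ with $n\ge2$, consider
\[
\cU'=(U_1,\dots,U_{n-1}),\qquad\cU''=(U_n),\qquad
\cV=(U_1\cap U_n,\dots,U_{n-1}\cap U_n).
\]
These families are good and have fewer than $n$ members. Moreover
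\begin{align*}
W(\cU')\cup W(\cU'')&=W(\cU), & |\cU'|\cup|\cU''|&=|\cU|,\\
W(\cU')\cap W(\cU'')&=W(\cV), & |\cU'|\cap|\cU''|&=|\cV|.
\end{align*}
By (K2), the classes $\theta_P$ of these four families map the Mayer--Vietoris
sequence of the ideals $(B\ot P)_{W(\cU')}$ and $(B\ot P)_{W(\cU'')}$ to that of
$P_{|\cU'|}$ and $P_{|\cU''|}$. The classes $\theta_P(\cU')$, $\theta_P(\cU'')$
and $\theta_P(\cV)$ are invertible by induction. The five lemma and (K1) show
that $\theta_P(\cU)$ is invertible.
\end{proof}

Using Proposition \ref{cover}, we fix a good cover $\cU$ of $X$ such that
$W=W(\cU)$ is contained in $\Omega$. Then $W$ is thin. Let
$\iota_P:(B\ot P)_W\to B\ot P$ be the inclusion. Proposition \ref{key} says that
\[
\theta_P=(\partial\ot1_P)\circ\iota_P\in KK\big((B\ot P)_W,P\big)
\]
is invertible for every $C(X)$-algebra $P$. Let $u:\CC\to A$ be the unit map.

\begin{defn}
Put $\tilde\lambda=\theta_A^{-1}\circ u$. The \emph{dual Dirac element} is
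\[
\lambda=\iota_A\circ\tilde\lambda\in KK(\CC,B\ot A).
\]
\end{defn}

We also recall how the dual Dirac element of \cite[\S4]{DL1}, here called
$\lDL$, is defined. Let $h:M^+\to M$ be the identity on $X_1$, and let
$h(y)=(y_L,\max(3k_y-2,-1/2))$ on the cylinder. Thus $\pi\circ h=q$ on $M^+$.
Consider the open subset
\[
\cO=\{(z,y)\in M\times M^+ : d(z,h(y))<1/4\}\ \cup\ \big(M^-\times\{k<1\}\big)
\]
of $M\times X$. Then $\lDL=(e_0\ot1_A)\circ\Delta$, where
$\Delta\in KK(\CC,C^*(\cG)\ot A)$ is chosen subject to three requirements:
\begin{itemize}
\item it comes from the restriction of $\cG\times X$ to $\cO\times[0,1]$;
\item it satisfies $((b\circ e_1)\ot1_A)\circ\Delta=u$;
\item away from the vertex, it agrees with a given family of Bott elements.
\end{itemize}
The third requirement will play no role.

\begin{prop}\label{props}
Both $\lambda'=\lambda$ and $\lambda'=\lDL$ have the following properties:
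\begin{enumerate}
\item[(a)] $(\partial\ot1_A)\circ\lambda'=u$;
\item[(b)] $\lambda'$ comes from $KK(\CC,(B\ot A)_N)$ for some thin open set $N$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\lambda$ this is the definition, with $N=W$. For $\lDL$, property (a) is
the second requirement on $\Delta$. Property (b), with $N=\Omega_q$, follows
from the first requirement and Lemma \ref{thin}, once we know that
$(\pi(z),q(y))\in\Omega$ for all $(z,y)\in\cO$.

Suppose that $d(z,h(y))<1/4$. If $z$ and $h(y)$ both lie in $M^+$, then
$(\pi(z),q(y))=(z,h(y))\in\Omega'$. Otherwise both lie in $\{k<1/4\}$, and
$(\pi(z),q(y))\in\Omega''$. Suppose finally that $z\in M^-$ and $k_y<1$. Then
$(\pi(z),q(y))=(c,q(y))\in\Omega''$.
\end{proof}

\section{The Poincar\'e duality}

\begin{thm}\label{main}
The element $\lambda$ is the only one with properties {\rm(a)} and {\rm(b)}. In
particular $\lambda=\lDL$. Moreover:
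\begin{enumerate}
\item $\lambda\ot_{C^*(G)}D=1_{C(X)}$ in $KK(C(X),C(X))$;
\item $\lambda\ot_{C(X)}D=1_{C^*(G)}$ in $KK(C^*(G),C^*(G))$.
\end{enumerate}
\end{thm}

\subsection{Computation of $\lambda\ot_{C^*(G)}D$}

Let $\lambda'$ be any element with properties (a) and (b), and let
$\tilde\lambda'\in KK(\CC,(B\ot A)_N)$ be a preimage of it. By (\ref{mult}), the
two projections $N\to X$ give homomorphisms
\[
\mu_1,\mu_2:A\ot(B\ot A)_N\to(B\ot A)_N\subset B\ot A .
\]
They are the restrictions of $f\ot v\ot g\mapsto fv\ot g$ and
$f\ot v\ot g\mapsto v\ot fg$, and they are homotopic because $N$ is thin. Write
$\mathrm m:A\ot A\to A$ for the product. Then
\begin{align*}
\lambda'\ot_BD&=(\partial\ot1_A)\circ\mu_1\circ(1_A\ot\tilde\lambda')\\
&=(\partial\ot1_A)\circ\mu_2\circ(1_A\ot\tilde\lambda')\\
&=\mathrm m\circ(1_A\ot\partial\ot1_A)\circ(1_A\ot\lambda')\\
&=\mathrm m\circ(1_A\ot u)=1_A .
\end{align*}
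Taking $\lambda'=\lambda$ proves (1).

\subsection{Computation of $\lambda\ot_{C(X)}D$}

The homomorphism $\id_B\ot\Psi:B\ot A\ot B\to B\ot B$ sends
$B_{U_i}\ot A_{U_i}\ot B$ into $B_{U_i}\ot B_{U_i}$. It therefore restricts to a
homomorphism $\mu:(B\ot A)_W\ot B\to(B\ot B)_W$. Put
\[
j=\mu\circ(\tilde\lambda\ot1_B)\in KK\big(B,(B\ot B)_W\big),
\]
so that $\iota_B\circ j=(1_B\ot\Psi)\circ(\lambda\ot1_B)$. We apply $\partial$
to each factor of $B\ot B$ in turn.

On the first factor, property (a) gives
\[
\theta_B\circ j=\Psi\circ(\partial\ot1_A\ot1_B)\circ(\lambda\ot1_B)
=\Psi\circ(u\ot1_B)=1_B .
\]
Since $\theta_B$ is invertible, $j=\theta_B^{-1}$.

On the second factor, we obtain $\lambda\ot_AD$ by the definition of $D$. The
set $W$ is symmetric, so the flip of $B\ot B$ restricts to an automorphism
$\sigma$ of $(B\ot B)_W$, and $(1_B\ot\partial)\circ\iota_B=\theta_B\circ\sigma$.
Hence
\begin{equation}\label{conj}
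\lambda\ot_AD=(1_B\ot\partial)\circ\iota_B\circ j
=\theta_B\circ\sigma\circ\theta_B^{-1}.
\end{equation}
This element is invertible, so Lemma \ref{formal} gives (2). The same lemma
gives the uniqueness, because every $\lambda'$ with properties (a) and (b)
satisfies $\lambda'\ot_BD=1_A$. Theorem \ref{main} is proved. \qed

\begin{rem}
By uniqueness and Proposition \ref{cover}, $\lambda$ does not depend on the
cover, and it comes from $(B\ot A)_N$ for every open neighbourhood $N$ of the
diagonal. By (\ref{conj}) and (2), the class of $\sigma$ is the identity. So
$\lambda\ot_{C(X)}[\Psi]=\iota_B\circ j$ is invariant under the flip of
$B\ot B$, a point left open in \cite[\S5.2]{DL1}.
\end{rem}

\begin{rem}
With several singular points, one puts one cone for each of them in the cover,
and one set $\Omega''$ for each of them in $\Omega$. Nothing else changes. With
no singular point, the argument proves the $K$-duality of a closed manifold with
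its cotangent bundle. Our covers need not be invariant under a group action, so
we make no claim about equivariant $KK$-theory. Nor do we treat the deeper
stratifications of \cite{DL2}.
\end{rem}

\end{document}
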